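\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title[The \L ojasiewicz exponent of the largest eigenvalue]{The order of growth of the \L ojasiewicz exponent for the largest eigenvalue function of symmetric polynomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32B20; Secondary 14P10, 90C22}
\keywords{Largest eigenvalue; \L ojasiewicz inequalities; error bounds; polynomial matrices}

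\begin{document}

\begin{abstract}
Let $f$ be the largest eigenvalue of a real symmetric $p\times p$ matrix whose entries are polynomials of degree at most $d$, $d\ge2$, in $n$ variables. Dinh and Ph\d{a}m proved a \L ojasiewicz gradient inequality for the Clarke subdifferential of $f$ with exponent $1-1/N$, where $N=(d+3)(3d+6)^{2n+p(n+1)-1}$. We prove it with an explicit
\[
N\le\big(12\,d\,(1+p/\sqrt n)\big)^n,
\]
and we show that no bound can be smaller than $\big(\frac{d}{50}(1+p/\sqrt n)^{2/3}\big)^n$ or $(pd/3n)^n$. So for fixed $n$ the best $N$ has order $(pd)^n$, and it is of the form $O(d)^n$ exactly when $p=O(\sqrt n)$. For all $n$, $p$ and $d$, the logarithm of our $N$ is optimal up to an absolute constant factor. We deduce error bounds for polynomial matrix inequalities.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\mathcal S^p$ be the space of real symmetric matrices of order $p$, and let $F\colon\R^n\to\mathcal S^p$ have polynomial entries of degree at most $d$. The largest eigenvalue $f(x)$ of $F(x)$ measures how far $x$ is from satisfying the matrix inequality that defines
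\[
S_F:=\{x\in\R^n : F(x)\preceq0\}=\{x\in\R^n : f(x)\le0\}.
\]
We study two inequalities for $x$ near a given point $\bar x$. The first is the nonsmooth \L ojasiewicz gradient inequality
\begin{equation}\label{GI}
\inf\{\|w\| : w\in\partial^\circ f(x)\}\ \ge\ c\,|f(x)-f(\bar x)|^{1-\frac1N},
\end{equation}
where $\partial^\circ$ is the Clarke subdifferential and $c>0$. The second is the error bound
\begin{equation}\label{EB}
c\,\dist(x,S_F)\ \le\ [f(x)]_+^{\frac1N},
\end{equation}
where $[t]_+:=\max\{t,0\}$. The question is how large $N$ must be in terms of $n$, $p$ and $d$. We take $d\ge2$ throughout. Affine matrices are then covered by $d=2$, although for them Sturm's error bounds \cite{Sturm} are more precise.

For $p=1$, D'Acunto and Kurdyka \cite{DK} obtained \eqref{GI} with $N=\mathscr R(n,d):=d(3d-3)^{n-1}$. Dinh and Ph\d{a}m \cite[Theorems 1.2 and 4.1]{DP} reduced the matrix case to this one, and obtained \eqref{GI} and \eqref{EB} with
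\begin{equation}\label{old}
N=\mathscr R(2n+p(n+1),d+3),
\end{equation}
which is exponential in $pn$. Reductions of this kind were later made for supremum marginal functions \cite{LMNP} and for smallest singular values \cite{DP2}.

One can also apply general results to the characteristic polynomial of $F$, which has degree at most $pd$. The work of Basu and Mohammad-Nezhad \cite{BM} then gives \eqref{EB} with $N=(pd)^{O(n^2)}$. If $f(\bar x)$ is a simple eigenvalue, so that $f$ is a Nash function near $\bar x$, a theorem of Osi\'nska-Ulrych, Skalski and Spodzieja \cite{OSS} gives \eqref{GI} with $N\le pd(3pd-2)^n+1$ for $n\ge2$. Sharper estimates for polynomials and their maxima at isolated zeros are due to Gwo\'zdziewicz \cite{Gw} and Koll\'ar \cite{Kollar}.

To state our results, put $\kappa_k:=k(k+1)/2$ and $M_k:=k(p-k)+\kappa_k$, and define
\begin{equation}\label{Nk}
\NN_k(n,p,d):=\sum_{j=\kappa_k}^{n}\binom{M_k}{j}\binom{n-1}{j-1}\binom{j-1}{\kappa_k-1}\,2^{j-\kappa_k}\,d^{\,j}(d-1)^{n-j}
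\end{equation}
for $1\le k\le p$. The sum is empty, hence zero, if $\kappa_k>n$. Let
\[
\NN(n,p,d):=\max_{1\le k\le p}\NN_k(n,p,d).
\]
For example, $\NN(1,p,d)=pd$ and $\NN(2,p,d)=pd(pd-1)$. Our first result requires neither smoothness of $f$ nor isolatedness of $\bar x$ as a zero or a critical point.

\begin{theorem}\label{Main}
Let $F\colon\R^n\to\mathcal S^p$ have polynomial entries of degree at most $d$, and let $f$ be its largest eigenvalue function. For every $\bar x\in\R^n$ there are $c>0$ and $\epsilon>0$ such that
\[
\inf\{\|w\| : w\in\partial^\circ f(x)\}\ \ge\ c\,|f(x)-f(\bar x)|^{1-\frac1{\NN(n,p,d)}}\quad\text{whenever}\quad\|x-\bar x\|\le\epsilon .
\]
If the eigenvalue $f(\bar x)$ has multiplicity $\nu$, then $\NN$ may be replaced by $\max_{k\le\nu}\NN_k$.
\end{theorem}

The second result shows how little room for improvement remains. Let $\LL(n,p,d)$ be the infimum of the numbers $N>1$ such that, for every $F$ as above and every $\bar x$, inequality \eqref{GI} holds near $\bar x$ with some $c>0$.

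\begin{theorem}\label{Sharp}
Let $n,p\ge1$ and $d\ge2$, and write $\LL=\LL(n,p,d)$ and $\NN=\NN(n,p,d)$.
\begin{enumerate}
\item[(i)] We have $2\big(\lfloor d/2\rfloor\lceil p/n\rceil\big)^n\le\LL\le\NN\le(24pd)^n$. Thus, for fixed $n$, both $\LL$ and $\NN$ have order $(pd)^n$, and $\LL(1,p,d)=pd$ for even $d$.
\item[(ii)] We have
\[
\Big(\frac d{50}\Big(1+\frac p{\sqrt n}\Big)^{2/3}\Big)^n\le\LL\le\NN\le\Big(12\,d\,\Big(1+\frac p{\sqrt n}\Big)\Big)^n .
\]
\item[(iii)] If $d=2$ and $m:=p(p+1)/2-1$ satisfies $1\le m\le n$, then
\[
\Big(\frac n{4m}\Big)^m\le\LL\le\NN\le\Big(\frac{47n}{m}\Big)^m .
\]
\item[(iv)] There is an absolute constant $\gamma>0$ such that $\NN^{\gamma}\le\LL\le\NN$ in all cases.
\end{enumerate}
\end{theorem}

By (i), $\NN$ is always smaller than \eqref{old}. By (ii), the ratio $\LL^{1/n}/d$ is bounded precisely when $p/\sqrt n$ is bounded. In that range the degree $pd$ of the characteristic polynomial is the wrong parameter: for $p\approx\sqrt n$ it suggests $(d\sqrt n)^n$, whereas $\LL^{1/n}$ has order $d$. At the other end, (ii) gives $\LL(n,n,2)\ge(n^{1/3}/25)^n$. This excludes a bound of the form $\mathscr R(O(n+p),O(d))$, which is the form obtained in \cite{DP2} for smallest singular values.

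We do not determine $\LL^{1/n}$ up to an absolute constant when both $n$ and $p/\sqrt n$ are large. We do so at eigenvalues of bounded multiplicity; see Remarks \ref{Mult} and \ref{Gap}.

The proof of Theorem \ref{Main} does not use \cite{DK}. We complexify the graph of $\partial^\circ f$ and read the exponent on a normalized blow-up, in the manner of Lejeune-Jalabert and Teissier \cite{LT}. The orders of vanishing that occur are bounded by polar degrees; polar curves were used for such purposes in \cite{Teissier,Gw}. We estimate these degrees after adding a generic constant matrix to $F$. The count is related to the algebraic degree of semidefinite programming \cite{NRS} and to the incidence varieties of \cite{HNS}. The condition $\kappa_k\le n$, which produces $\sqrt n$, is a form of Pataki's rank bound \cite{Pataki}.

Section \ref{Prel} collects the background. Theorem \ref{Main} is proved in Section \ref{Grad} and applied to error bounds in Section \ref{Err}. Section \ref{Low} contains the examples and the proof of Theorem \ref{Sharp}.

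\section{Preliminaries}\label{Prel}

\subsection{Semi-algebraic and algebraic geometry}
We use the following standard facts; see \cite{BCR,Sh}.
\begin{enumerate}
\item[(a)] Semi-algebraic maps do not increase dimension, and injective ones preserve it. A semi-algebraic set of dimension $n$ contains a smooth semi-algebraic manifold of dimension $n$, and its complex Zariski closure has dimension $n$.
\item[(b)] A normal variety is smooth in codimension one. A rational function on it is regular at a point if it has nonnegative order along every prime divisor through that point.
\item[(c)] For a dominant morphism between irreducible complex varieties of equal dimension, the number of points in a general fibre is the degree of the extension of function fields.
\end{enumerate}
We also need the multihomogeneous B\'ezout theorem.

\begin{theorem}[see \cite{MS}]\label{Bezout}
Consider $n_1+n_2+n_3$ polynomial equations on $\C^{n_1}\times\C^{n_2}\times\C^{n_3}$, the $s$-th of which has degrees at most $a_s,b_s,c_s$ in the three groups of variables. The number of isolated solutions is at most the coefficient of $\xi^{n_1}\omega^{n_2}\zeta^{n_3}$ in $\prod_s(a_s\xi+b_s\omega+c_s\zeta)$.
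\end{theorem}

\subsection{The subdifferential of the largest eigenvalue}
The function $f$ is locally Lipschitz. We refer to \cite{Clarke} for the Fermat, sum and chain rules for $\partial^\circ$. We write $\partial_jF$ for $\partial F/\partial x_j$, and $I_p$ for the identity matrix.

\begin{lemma}\label{Subdiff}
{\rm(i)} We have $w\in\partial^\circ f(x)$ if and only if there is $Y\in\mathcal S^p$ with
\begin{equation}\label{KKT}
Y\succeq0,\quad\tr Y=1,\quad(F(x)-f(x)I_p)Y=0,\quad w_j=\tr(\partial_jF(x)Y)\quad(1\le j\le n).
\end{equation}
{\rm(ii)} For every ball $U\subset\R^n$ there is $\rho>0$ such that
\begin{equation}\label{weak}
f(y)\ge f(x)+\langle w,y-x\rangle-\rho\|y-x\|^2\quad\text{for all }x,y\in U,\ w\in\partial^\circ f(x).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Lemma 2.3]{DP}, $\partial^\circ f(x)$ is the convex hull of the vectors $\nabla_x\langle F(x)v,v\rangle$, where $v$ runs over the unit eigenvectors for $f(x)$. The convex combinations of the matrices $vv^T$ are exactly the matrices $Y$ satisfying the first three conditions of \eqref{KKT}. This proves (i). For such a $Y$ we have $f(y)\ge\tr(F(y)Y)$, with equality at $y=x$. Now (ii) follows from Taylor's formula, since $Y$ ranges over a bounded set.
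\end{proof}

\subsection{The numbers $\NN_k$}

\begin{lemma}\label{Numbers}
The number $\NN_k(n,p,d)$ is nondecreasing in $n$, and it is the coefficient of $\xi^n\omega^{k(p-k)}\zeta^{\kappa_k-1}$ in
\[
(d\xi+\omega)^{M_k}\big((d-1)\xi+2\omega+\zeta\big)^{n-1}.
\]
Moreover $\NN_k\le(9d(1+kp/n))^n$, and the upper bounds for $\NN$ in Theorem \ref{Sharp}{\rm(i)--(iii)} hold.
\end{lemma}

\begin{proof}
Each term of \eqref{Nk} is nondecreasing in $n$, because $d\ge2$. The $j$-th term is the contribution to the coefficient in which the first factor supplies $\xi^j$ and the second supplies $\xi^{n-j}\omega^{j-\kappa_k}\zeta^{\kappa_k-1}$.

Write $M=M_k$, so that $M\le kp$ and $M\le\kappa_p$. We have $\binom{j-1}{\kappa_k-1}2^{j-\kappa_k}\le3^{j-1}$ and $3^j\binom Mj\le\binom{3M}j$. By Vandermonde's identity,
\[
\NN_k\le d^n\sum_j\binom{3M}j\binom{n-1}{n-j}=d^n\binom{3M+n-1}n\le\big(e\,d\,(1+3kp/n)\big)^n .
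\]
This gives the bound for $\NN_k$. If $\NN_k\ne0$, then $k\le\sqrt{2n}$. As $3\sqrt2\,e<12$, the bound in (ii) follows, and it implies the one in (i). In case (iii) we have $M\le m+1$ and $2\le m\le n$, so
\[
\NN_k\le2\sum_{j\le M}6^{j-1}\binom Mj\binom{n-1}{n-j}\le2\cdot6^m\binom{n+m}m\le2\Big(\frac{12en}m\Big)^m\le\Big(\frac{47n}m\Big)^m.\qedhere
\]
\end{proof}

\section{The gradient inequality for the largest eigenvalue function}\label{Grad}

This section is devoted to Theorem \ref{Main}. After subtracting $f(\bar x)I_p$ from $F$, we may assume that $f(\bar x)=0$. Let $\nu$ be the multiplicity of this eigenvalue, and put
\[
N:=\max_{k\le\nu}\NN_k(n,p,d)\ \ge\ 2 .
\]
Since $N\le\NN$ and $|f|<1$ near $\bar x$, it is enough to prove \eqref{GI} with this $N$.

For $E\in\mathcal S^p$, let $f_E(x)$ be the largest eigenvalue of $F(x)+E$. Choose an open ball $U$ centered at $\bar x$ such that $f_E(x)$ has multiplicity at most $\nu$ for all $x\in U$ and all small $E$. Let $\rho$ be as in \eqref{weak}. The sets
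\[
\Gamma_E:=\{(x,\lambda,w) : x\in U,\ \lambda=f_E(x),\ w\in\partial^\circ f_E(x)\},\qquad\Gamma:=\Gamma_0,
\]
are semi-algebraic, by Lemma \ref{Subdiff}(i) and the Tarski--Seidenberg theorem. The first lemma uses Minty's parametrization; compare \cite{DIL}.

\begin{lemma}\label{Graph}
{\rm(i)} For every $z\in\Gamma$ we have $\dist(z,\Gamma_E)\to0$ as $E\to0$.

{\rm(ii)} Let $L$ be an irreducible component of the Zariski closure of $\Gamma$ in $\C^{2n+1}$. Then $\Gamma\cap L$ is Zariski dense in $L$, we have $\dim L=n$, and on the smooth part of $L$
\begin{equation}\label{contact}
d\lambda=\sum_{j=1}^n w_j\,dx_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=(x^0,\lambda^0,w^0)\in\Gamma$. For $(E,b)\in\mathcal S^p\times\R^n$, let $x$ minimize
\[
y\mapsto f_E(y)-\langle b,y\rangle+2\rho\|y-x^0\|^2
\]
over a fixed closed ball in $U$ centered at $x^0$. For $(E,b)=(0,w^0)$ the only minimizer is $x^0$, by \eqref{weak}. By uniform convergence, $x\to x^0$ as $(E,b)\to(0,w^0)$. In particular $x$ is eventually an interior point of the ball, and then
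\[
\big(x,\ f_E(x),\ b-4\rho(x-x^0)\big)\in\Gamma_E .
\]
This point tends to $z$. Taking $b=w^0$ proves (i). Taking $E=0$ shows that the map $(x,\lambda,w)\mapsto w+4\rho x$ is open on $\Gamma$. It is also injective on $\Gamma$, because \eqref{weak} implies $\langle w-w',x-x'\rangle\ge-2\rho\|x-x'\|^2$ for any two points of $\Gamma$. Hence every nonempty open semi-algebraic subset of $\Gamma$ has dimension $n$.

The points of $\Gamma$ that lie on no component other than $L$ form such a subset, and they are Zariski dense in $L$. So $\dim L=n$, and the smooth part of $L$ contains a smooth semi-algebraic manifold $\Sigma\subset\Gamma$ of dimension $n$. Let $(x(t),\lambda(t),w(t))$ be a smooth curve in $\Sigma$. By \eqref{weak},
\[
\lambda(t+s)-\lambda(t)\ge\langle w(t),x(t+s)-x(t)\rangle-O(s^2)
\]
for both signs of $s$, so $\dot\lambda=\langle w,\dot x\rangle$. At each point of $\Sigma$, the tangent space of $L$ is the complexification of that of $\Sigma$. Thus \eqref{contact} holds on $L$ at the points of $\Sigma$, which are Zariski dense in $L$.
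\end{proof}

In the next two lemmas, $L$ is a fixed component as in Lemma \ref{Graph}(ii).

\begin{lemma}\label{Degree}
Suppose that $w_i\not\equiv0$ on $L$. Let $h=(h_1,\dots,h_{n-1})$ consist of $n-1$ of the functions
\begin{equation}\label{list}
x_1,\dots,x_n,\qquad w_j/w_i\quad(j\ne i).
\end{equation}
If $\lambda,h_1,\dots,h_{n-1}$ are algebraically independent on $L$, then $[\C(L):\C(\lambda,h)]\le N$.
\end{lemma}

\begin{proof}
By the primitive element theorem, some complex linear form $u$ in $(x,\lambda,w)$ generates $\C(L)$ over $\C(\lambda,h)$. It suffices to find a nonzero polynomial in $(\lambda,h,u)$, of degree at most $N$ in $u$, that vanishes on $L$.

\smallskip
\emph{Step 1: a parameter space.}
Let $J\subset\{1,\dots,p\}$ have $k$ elements, $1\le k\le\nu$. For $W\in\C^{(p-k)\times k}$, let $V=V(W)$ be the $p\times k$ matrix whose rows indexed by $J$ form $I_k$ and whose other rows form $W$. Let $\mathcal X_J$ be the set of complex tuples $(E,x,\lambda,W,Z)$, with $E$ symmetric of order $p$ and $Z$ symmetric of order $k$, such that $Z_{11}=1$ and
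\begin{equation}\label{kernel}
XV=0,\qquad\text{where }X:=F(x)+E-\lambda I_p .
\end{equation}
If the indices in $J$ are listed first, the symmetric solutions of $XV=0$ are
\[
X=\begin{pmatrix}W^TTW&-W^TT\\-TW&T\end{pmatrix},
\]
with $T$ an arbitrary symmetric matrix of order $p-k$. So $\mathcal X_J$ is an affine space with coordinates $(x,\lambda,W,Z,T)$. Its dimension is
\[
n+1+k(p-k)+(\kappa_k-1)+\kappa_{p-k}=n+\kappa_p .
\]
Put $g_0:=\tr(VZV^T)$ and $g_j:=\tr(\partial_jF(x)VZV^T)$ for $1\le j\le n$. Let $\mathcal X_J^*$ be the subset where $g_0g_i\ne0$, and discard those $J$ for which it is empty. Setting $w_j:=g_j/g_0$, we regard $h$ and $u$ as regular functions on $\mathcal X_J^*$.

\smallskip
\emph{Step 2: some nonzero polynomial $Q_J(E,\lambda,h,u)$, of degree at most $N$ in $u$, vanishes on $\mathcal X_J^*$.}
Consider the morphism $\Phi=(E,\lambda,h)\colon\mathcal X_J^*\to\C^{\kappa_p+n}$. If it is not dominant, we can take $Q_J$ independent of $u$. Suppose it is dominant, so that its general fibre is finite.

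Let $h$ consist of $n-n'$ coordinates $x_j$ and $n'-1$ quotients, where $1\le n'\le n$. On a fibre, $E$, $\lambda$ and these coordinates are fixed. The unknowns are the other $n'$ coordinates of $x$, the $k(p-k)$ entries of $W$, and the $\kappa_k-1$ free entries of $Z$. They satisfy \eqref{kernel} and $n'-1$ equations $g_j=\eta_jg_i$ with constants $\eta_j$.

If the rows of $XV$ outside $J$ vanish, then its rows in $J$ form the symmetric matrix $V^TXV$. So \eqref{kernel} is equivalent to the vanishing of $M_k$ entries of $XV$: those in the rows outside $J$, and those on or above the diagonal of the remaining square block. We obtain a square system with $M_k$ equations of degrees at most $(d,1,0)$ in $(x,W,Z)$, and $n'-1$ equations of degrees at most $(d-1,2,1)$.

The points of a finite fibre are isolated solutions of this system, since $g_0g_i\ne0$ is an open condition. By Theorem \ref{Bezout} and Lemma \ref{Numbers}, their number is at most $\NN_k(n',p,d)\le N$. Hence $u$ has degree at most $N$ over $\C(E,\lambda,h)$. Clearing denominators in its minimal polynomial gives $Q_J$.

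\smallskip
\emph{Step 3: passage to $E=0$.}
Let $Q_J^0$ be the nonzero homogeneous part of $Q_J$ of lowest degree in $E$, and let $e_J$ be that degree. Choose a real matrix $E_0\in\mathcal S^p$ such that all the polynomials $P_J(\lambda,h,u):=Q_J^0(E_0,\lambda,h,u)$ are nonzero.

Let $z\in\Gamma$ satisfy $w_i\ne0$. By Lemma \ref{Graph}(i), there are points $z_t\in\Gamma_{tE_0}$ tending to $z$ as $t\to0^+$. Let $Y_t$ be a matrix associated with $z_t$ by Lemma \ref{Subdiff}(i), applied to $F+tE_0$. For small $t$, its rank $k$ is at most $\nu$. Its column space is spanned by the columns of $V(W)$ for some $J$ and some real $W$, and then $Y_t=VZ'V^T$ with $Z'$ positive definite. Taking $Z=Z'/Z'_{11}$, we see that $z_t$ comes from a point of $\mathcal X_J^*$ with $E=tE_0$. Therefore
\[
Q_J\big(tE_0,\lambda(z_t),h(z_t),u(z_t)\big)=0 .
\]
Along some sequence $t\to0^+$ the set $J$ is constant. Dividing by $t^{e_J}$ and passing to the limit, we find that $P_J(\lambda,h,u)$ vanishes at $z$.

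Thus $\prod_JP_J(\lambda,h,u)$ vanishes on a Zariski dense subset of $L$. Since $L$ is irreducible, one of the factors vanishes on $L$. This is the required polynomial.
\end{proof}

\begin{lemma}\label{Blowup}
Every point $z\in L$ with $\lambda(z)=0$ has a neighborhood in $L$ on which $|\lambda|^{N-1}\le C\|w\|^N$ for some constant $C$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is not constant on $L$. Then $w\not\equiv0$ on $L$, by \eqref{contact}. Let $\widetilde L$ be the normalization of the closure in $L\times\mathbb P^{n-1}$ of the graph of $[w_1:\dots:w_n]$. The projection $\pi\colon\widetilde L\to L$ is proper, surjective and birational, and \eqref{contact} holds on the smooth part of $\widetilde L$.

Let $\tilde z\in\pi^{-1}(z)$. It lies in the open set $\widetilde L_i$ where the $i$-th homogeneous coordinate is nonzero, for some $i$. On $\widetilde L_i$ the functions \eqref{list} are regular, and together with $\lambda$ and $w_i$ they define a map with finite fibres. We show that
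\[
\psi:=\lambda^{N-1}/w_i^N
\]
is regular at $\tilde z$. As $\pi$ is proper and surjective, this will prove the lemma.

Let $\Delta\subset\widetilde L_i$ be a prime divisor through $\tilde z$. By normality, it is enough to check that $\ord_\Delta\psi\ge0$. We may assume that $\beta:=\ord_\Delta w_i\ge1$. Then $\ord_\Delta w_j\ge\beta$ for all $j$. By \eqref{contact}, $\lambda$ is constant on $\Delta$, and its value is $\lambda(\tilde z)=0$. Put $\alpha:=\ord_\Delta\lambda\ge1$.

Since $\lambda=w_i=0$ on $\Delta$, the functions \eqref{list} alone define a map with finite fibres on $\Delta$. So $n-1$ of them, say $h$, are algebraically independent on $\Delta$. Near a general point of $\Delta$, both $\widetilde L$ and $\Delta$ are smooth, $h$ is a system of local coordinates on $\Delta$, and $\lambda=t^\alpha$ for a reduced holomorphic equation $t$ of $\Delta$. Then $(t,h)$ is a system of local coordinates on $\widetilde L$.

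In these coordinates, \eqref{contact} gives $\alpha t^{\alpha-1}=\sum_jw_j\,\partial x_j/\partial t$, so $\beta\le\alpha-1$. Moreover, the map $(\lambda,h)=(t^\alpha,h)$ takes every value in some nonempty open subset of $\C^n$ at least $\alpha$ times. It is therefore dominant, of degree at least $\alpha$, and Lemma \ref{Degree} gives $\alpha\le N$. Consequently
\[
\ord_\Delta\psi=(N-1)\alpha-N\beta\ \ge\ N-\alpha\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If \eqref{GI} fails for all $c$ and $\epsilon$, there are points $(x^s,\lambda^s,w^s)\in\Gamma$, $s=1,2,\dots$, with $x^s\to\bar x$ and $\|w^s\|<\frac1s|\lambda^s|^{1-1/N}$. They converge to $z=(\bar x,0,0)$. Infinitely many of them lie on one component $L$, which then contains $z$. This contradicts Lemma \ref{Blowup}.
\end{proof}

\section{Local and global \L ojasiewicz-type inequalities}\label{Err}

The passage from \eqref{GI} to \eqref{EB} is well known. We include a proof because the next section needs it for arbitrary $N$.

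\begin{lemma}\label{GItoEB}
Let $f(\bar x)=0$ and $N>1$. If \eqref{GI} holds near $\bar x$, then so does \eqref{EB}, with the same $N$ and another constant.
\end{lemma}

\begin{proof}
Let $c$ be the constant in \eqref{GI}, and put $c':=c/(2N)$. Given $x$, let $y$ minimize the continuous coercive function $[f(\cdot)]_+^{1/N}+c'\|\cdot-x\|$. Then $c'\|y-x\|\le[f(x)]_+^{1/N}$. So \eqref{GI} applies at $y$ when $x$ is close enough to $\bar x$. If $f(y)>0$, the Fermat, sum and chain rules give $w\in\partial^\circ f(y)$ with $\frac1Nf(y)^{\frac1N-1}\|w\|\le c'$, contrary to \eqref{GI}. Hence $y\in S_F$, and \eqref{EB} holds with $c'$.
\end{proof}

\begin{theorem}\label{Compact}
Let $F$ and $f$ be as in Theorem \ref{Main}, with $S_F\ne\emptyset$. For every compact set $K\subset\R^n$ there is $c>0$ such that
\[
c\,\dist(x,S_F)\le[f(x)]_+^{\frac1{\NN(n,p,d)}}\quad\text{for all }x\in K .
\]
\end{theorem}

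\begin{proof}
Near a zero of $f$, the inequality follows from Theorem \ref{Main} and Lemma \ref{GItoEB}. Near any other point it follows from continuity. Finitely many such neighborhoods cover $K$.
\end{proof}

The global theorem of Dinh and Ph\d{a}m improves accordingly. The notions in its hypotheses are defined in \cite[Section 2]{DP} and are not used elsewhere in this paper.

\begin{corollary}
Let $F=(f_{ij})$ be as in Theorem \ref{Compact}. Suppose that $F$ is non-degenerate at infinity, that each $f_{ii}$ is convenient, and that the Newton polyhedron at infinity of each $f_{ij}$ is contained in that of $f_{ii}$. Then there is $c>0$ such that
\[
c\,\dist(x,S_F)\le[f(x)]_+^{\frac1{\NN(n,p,d)}}+[f(x)]_+\quad\text{for all }x\in\R^n .
\]
\end{corollary}

\begin{proof}
By \cite[Lemmas 6.1 and 6.2]{DP}, these hypotheses imply that $c\,\dist(x,S_F)\le[f(x)]_+$ outside some closed ball, for some $c>0$. On that ball, apply Theorem \ref{Compact}.
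\end{proof}

\section{Lower bounds for the exponent}\label{Low}

We now prove Theorem \ref{Sharp}. The number $\LL(n,p,d)$ is nondecreasing in each argument: one can add unused variables, and one can enlarge $F$ by constant diagonal entries smaller than $f(\bar x)$. The example $f=x_1^2$ shows that $\LL\ge2$. Put $\delta:=\lfloor d/2\rfloor$, so that $\delta\ge d/3$.

The first lemma encodes a product of matrices in a largest eigenvalue. It extends the classical example built on the chain $x_{r+1}=x_r^D$; see \cite{Kollar}.

\begin{lemma}\label{Product}
Let $A_l(x)$, $1\le l\le q$, be matrices of size $p_l\times p_{l-1}$, and let $X(x)$ have size $p_q\times p_0$. Suppose that all their entries are real polynomials of degree at most $\delta$ that vanish at $0$. Suppose also that the nonzero entries of $H:=A_q\cdots A_1-X$ are
\[
H_r=x_r^D-x_{r+1}+R_r\quad(1\le r<n),\qquad H_n=x_n^D,
\]
where $D\ge2$, and $R_r$ lies in the ideal $(x_{r+1},\dots,x_n)$ and has no linear terms.

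Then there is a symmetric polynomial matrix $F$, of order $p_0+\dots+p_{q-1}$ and degree at most $d$, such that $f(0)=0$ has multiplicity $p_0$, and each of \eqref{GI} and \eqref{EB} at $\bar x=0$ forces $N\ge2D^n$.
\end{lemma}

\begin{proof}
For $v=(v_0,\dots,v_{q-1})$ with $v_l\in\R^{p_l}$, define $F$ by
\[
\langle F(x)v,v\rangle=\|A_qv_{q-1}-Xv_0\|^2-\sum_{l=1}^{q-1}\|v_l-A_lv_{l-1}\|^2 .
\]
The claims about the order, the degree and $f(0)$ are clear. In terms of $v_0$ and $y_l:=v_l-A_lv_{l-1}$, this form equals
\[
\|Hv_0+By\|^2-\|y\|^2,\qquad\text{where }By:=\sum_{l=1}^{q-1}A_q\cdots A_{l+1}y_l .
\]
Taking $y=0$ shows that $f(x)>0$ whenever $H(x)\ne0$. But $H(x)=0$ implies successively $x_n=0,\dots,x_1=0$. So $S_F=\{0\}$. On the other hand $B(0)=0$, so near $0$ we have $2\|B\|^2\le1$, and hence $f(x)\le2\|H(x)\|^2$.

By the implicit function theorem, the equations $H_1=\dots=H_{n-1}=0$ define a smooth curve through $0$, parametrized by $x_1$. Put $m_r:=\max_{s\ge r}|x_s|$. On this curve, near $0$,
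\[
|x_{s+1}|\le|x_s|^D+|R_s|\le m_r^D+\tfrac12m_{r+1}\qquad(r\le s<n).
\]
Hence $m_{r+1}\le2m_r^D$, and so $f(x)\le C\|x\|^{2D^n}$ on the curve. Since $\dist(x,S_F)=\|x\|$, inequality \eqref{EB} forces $N\ge2D^n$. By Lemma \ref{GItoEB}, so does \eqref{GI}.
\end{proof}

\begin{proposition}\label{Simple}
We have $\LL(n,p,d)\ge2(\delta\lceil p/n\rceil)^n$, and this is shown by an example in which $f(\bar x)$ is a simple eigenvalue.
\end{proposition}

\begin{proof}
Let $q:=\lceil p/n\rceil$ and $D:=\delta q$. If $D=1$, use $f=x_1^2$. Otherwise apply Lemma \ref{Product} with
\[
A_1=(x_1^\delta,\dots,x_n^\delta)^T,\qquad A_2=\dots=A_q=\mathrm{diag}(x_1^\delta,\dots,x_n^\delta),\qquad X=(x_2,\dots,x_n,0)^T .
\]
Here $p_0=1$, and the order of $F$ is $1+(q-1)n\le p$.
\end{proof}

In this example each variable occupies its own rows. In the next one the variables share rows, according to the incidences of a configuration of points and lines. Such configurations were used by Coppersmith and Elkin \cite{CE} to construct many edge-disjoint unique shortest paths. The ordered version of that idea, which we borrow, appears in the work of Bodwin, Hoppenworth and Trabelsi \cite{BHT}.

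\begin{proposition}\label{Lines}
Let $b\ge2$ be an integer. If $p\ge b^3\lceil\sqrt n\,\rceil$, then $\LL(n,p,d)\ge2(\delta b^2/4)^n$.
\end{proposition}

\begin{proof}
Let $0=\tau_0<\tau_1<\dots<\tau_q=1$ be the fractions in $[0,1]$ with denominator at most $b$. Then $2\le q\le b^2$. The number of coprime pairs in $\{1,\dots,b\}^2$ is $2q-1$. It is at least $b^2/2$, because the sum of the inverse squares of the primes is less than $1/2$. So $q\ge b^2/4$.

Let $k:=\lceil\sqrt n\,\rceil$. List the $k^2$ affine functions
\[
\tau\mapsto(1-\tau)i+\tau j,\qquad i,j\in\{0,\dots,k-1\},
\]
as $\ell_1,\dots,\ell_{k^2}$, in order of nondecreasing slope. Let $P_l$ be the set of their values at $\tau_l$. These values lie in $[0,k-1]$ and have a common denominator at most $b$, so $p_l:=|P_l|\le bk$. Define a matrix $A_l$, with rows indexed by $P_l$ and columns by $P_{l-1}$, as follows. For $1\le r\le n$, the entry in position $(\ell_r(\tau_l),\ell_r(\tau_{l-1}))$ is $x_r^\delta$. All other entries are zero. Distinct lines give distinct positions, so $A_l$ is well defined.

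The positions in $A_q\cdots A_1$ are the pairs $(\ell_r(1),\ell_r(0))$, $1\le r\le k^2$. The entry in the $r$-th position is a sum over the continuous functions on $[0,1]$ that agree with $\ell_r$ at $0$ and $1$, and agree on each interval $[\tau_{l-1},\tau_l]$ with some $\ell_{s_l}$, $s_l\le n$. Such a function contributes $\prod_lx_{s_l}^\delta$. Its average slope is the slope of $\ell_r$. So either it equals $\ell_r$, or one of its pieces has strictly larger slope, in which case $s_l>r$ for some $l$.

It follows that the $r$-th entry is zero for $r>n$. For $r\le n$ it is $x_r^{\delta q}+R_r$, where $R_r$ is a sum of monomials of degree $\delta q$, each divisible by some $x_s$ with $r<s\le n$. In particular $R_n=0$. Let $X$ have the entry $x_{r+1}$ in the $r$-th position for $r<n$, and zeros elsewhere. Lemma \ref{Product} applies with $D=\delta q$, and gives a matrix of order at most $qbk\le b^3k\le p$.
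\end{proof}

When $d\le3$ and $p$ is small compared with $n$, we need a different construction. It uses the matrix $Y$ of \eqref{KKT} as a source of additional variables. The multipliers in the proof are those of reverse differentiation, as in \cite{BS}.

\begin{proposition}\label{Quadratic}
Let $m\ge1$ and $q\ge2$ be integers. Then $\LL(2mq+m,1,3)\ge q^m$. If $m\le\kappa_p-1$, then also $\LL(2mq,p,2)\ge q^m$.
\end{proposition}

\begin{proof}
Put $K:=q^m$, $s_j:=(j-1)(q-1)$ and $T:=s_{m+1}$. Let
\[
x=(a_0,\dots,a_T,\ b_1,\dots,b_T,\ c_1,\dots,c_m),\qquad\mu=(\mu_1,\dots,\mu_m).
\]
The vector $x$ has $2T+m+1\le2mq$ coordinates. Consider the cubic polynomial
\[
\Lambda(x,\mu):=a_T+\sum_{j=1}^m\Big(c_j(a_{s_j}-\mu_j)+\sum_{s_j<s\le s_{j+1}}b_s(\mu_ja_{s-1}-a_s)\Big).
\]
Set $a_0=t$. The equations $\partial_b\Lambda=0$ and $\partial_c\Lambda=0$ determine the unknowns
\[
z:=(\mu_1,a_1,\dots,a_{s_2},\ \mu_2,a_{s_2+1},\dots,a_{s_3},\ \dots,\ a_T)
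\]
one after another. They give $\mu_j=t^{q^{j-1}}$ and $a_T=t^K$. In this order, their Jacobian matrix with respect to $z$ is triangular, with $-1$ on the diagonal. Its transpose is the matrix of the system $\partial_z\Lambda=0$, which is affine in $(b,c)$. That system therefore has a solution that is polynomial in $t$.

We obtain a polynomial curve $(x(t),\mu(t))$ along which $\Lambda=t^K$ and all partial derivatives of $\Lambda$ vanish, except $\partial_{a_0}\Lambda$. By the chain rule, the latter equals $Kt^{K-1}$. So \eqref{GI} for $\Lambda$ at $(x(0),0)$ requires $K-1\le K(1-1/N)$, that is, $N\ge K$. This proves the first claim.

For the second, write $\Lambda=g_0(x)+\sum_j\mu_jg_j(x)$, where $\deg g_j\le2$. Along the curve, $g_j=\partial_{\mu_j}\Lambda=0$ for $j\ge1$, and $g_0=t^K$. Choose traceless matrices $B_1,\dots,B_m\in\mathcal S^p$ that are orthonormal for the trace inner product. Put
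\[
F(x):=g_0(x)I_p+\sum_{j=1}^mg_j(x)B_j,\qquad Y(t):=\frac1pI_p+\sum_{j=1}^m\mu_j(t)B_j .
\]
Then $F(x(t))=t^KI_p$. For small $t$, the matrix $Y(t)$ is positive definite and has trace $1$. Since $\tr(F(x)Y(t))=\Lambda(x,\mu(t))$, Lemma \ref{Subdiff}(i) shows that $\nabla_x\Lambda(x(t),\mu(t))\in\partial^\circ f(x(t))$. This vector has norm $K|t|^{K-1}$, while $f(x(t))=t^K$. As before, $N\ge K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Theorem \ref{Main} gives $\LL\le\NN$, and the upper bounds for $\NN$ are in Lemma \ref{Numbers}. It remains to prove the lower bounds.

(i) This is Proposition \ref{Simple}.

(ii) Put $\sigma:=p/\sqrt n$. If $\sigma<16$, then $\frac d{50}(1+\sigma)^{2/3}<\frac d3\le\delta$, and (i) suffices. If $\sigma\ge16$, let $b:=\lfloor(\sigma/2)^{1/3}\rfloor$. Then $b\ge2$, $b\ge\frac23(\sigma/2)^{1/3}$ and $b^3\lceil\sqrt n\,\rceil\le p$. The claim follows from Proposition \ref{Lines}, because
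\[
\frac{\delta b^2}4\ge\frac d{27}\Big(\frac\sigma2\Big)^{2/3}\ge\frac d{27}\Big(\frac8{17}\Big)^{2/3}(1+\sigma)^{2/3}\ge\frac d{50}(1+\sigma)^{2/3}.
\]

(iii) If $n<4m$, there is nothing to prove. Otherwise apply Proposition \ref{Quadratic} with $q=\lfloor n/(2m)\rfloor\ge n/(4m)$.

(iv) Let $m:=\kappa_p-1$. All implied constants below are absolute, and there are three cases.

Suppose that $d\ge3$, or that $d=2$ and $m\ge n$. Proposition \ref{Quadratic} with $q=2$ gives $\LL\ge2^{\lfloor n/5\rfloor}$. As $\LL\ge2$, we get $n=O(\log\LL)$. By (ii),
\[
\log\NN\le\tfrac32\log\LL+O(n)=O(\log\LL).
\]

Suppose next that $d=2$ and $1\le m<n$. In the same way $\LL\ge2^{\lfloor m/4\rfloor}$, so $m=O(\log\LL)$. By (iii), $\log\NN\le\log\LL+O(m)=O(\log\LL)$.

Finally, if $d=2$ and $p=1$, then $\NN=\LL=2$.
\end{proof}

\begin{remark}
By Lemma \ref{Product}, the lower bounds in Theorem \ref{Sharp}(i) and (ii) also apply to the error bound \eqref{EB}. In particular, for fixed $n$, the order $(pd)^n$ in Theorem \ref{Compact} is optimal.
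\end{remark}

\begin{remark}\label{Mult}
Define $\LL_\nu$ like $\LL$, using only points at which the largest eigenvalue has multiplicity at most $\nu$. Proposition \ref{Simple}, Theorem \ref{Main} and Lemma \ref{Numbers} give
\[
\Big(\frac d6\Big(1+\frac pn\Big)\Big)^n\le\LL_\nu(n,p,d)\le\Big(9d\Big(1+\frac{\nu p}n\Big)\Big)^n .
\]
So for bounded $\nu$, the number $\LL_\nu^{1/n}$ has order $d(1+p/n)$, uniformly in $n$, $p$ and $d$. The larger exponents that Theorem \ref{Sharp}(ii) provides for $\sqrt n\ll p\ll n^2$ can therefore occur only at eigenvalues of high multiplicity.
\end{remark}

\begin{remark}\label{Gap}
For $p\ge\sqrt n$, Theorem \ref{Sharp} places $\LL^{1/n}/d$ between constant multiples of $\max\{p/n,(p/\sqrt n)^{2/3}\}$ and $p/\sqrt n$. These two quantities are comparable when $n$ or $p/\sqrt n$ is bounded. We do not know the true order when both tend to infinity.
\end{remark}

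\end{document}
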